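# The Basis Problem for Proper Combinators is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set of combinators is a basis if every closed λ-term can be obtained from it by application, up to conversion. The classical bases consist of *proper* combinators, which only rearrange, copy and discard their arguments. Whether bases of proper combinators can be recognised by an algorithm is a long-standing question.

We answer it negatively, for β- and for βη-conversion. The problem is $\Sigma^0_1$-complete already for sets of two proper combinators, one of which is a projection. It is even undecidable whether two proper combinators define the identity.

The main difficulty is to exclude all unintended definitions. For this, a partial algebra interprets certain terms as machine configurations, and we show that head reduction can leave these terms only at the price of losing a variable.

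## 1. Introduction

The combinators $\mathsf S=\lambda xyz.xz(yz)$ and $\mathsf K=\lambda xy.x$ generate all closed λ-terms. Both are *proper*: a string of abstractions is followed by an applicative combination of the bound variables. The *basis problem* asks whether a given finite set of proper combinators generates all closed terms as well.

It is not enough that the given combinators can copy, discard, permute and compose. Consider
$$\lambda x\,s\,y\,t\,z\,v.\;xz(yz)\qquad\text{and}\qquad \lambda x\,s\,t.\;x .$$
These are $\mathsf S$ and $\mathsf K$ with some unused arguments added, yet they do not even define the identity $\mathsf I$. If $T$ is built from them, then the first head step of $T\xi_1\xi_2$ that involves $\xi_1$ discards $\xi_1$ or $\xi_2$. What is missing is a way to insert dummy arguments after a variable. We shall make this ability depend on the halting of a machine.

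The study of bases goes back to Curry and Feys [CF58], who give necessary conditions and present Craig's theorem that one proper combinator does not suffice; see also [Bel85]. Legrand [Leg88] showed that some member of such a basis must have arity at least three. Statman [Sta86] proved undecidability for combinators in normal form that need not be proper. Broda and Damas [BD97] proved decidability of the corresponding problems for proper combinators in the linear and the affine λ-calculus. The Basis Decision Problem is Problem 6 in the TLCA list of open problems [TLCA]. To our knowledge the case of proper combinators in the full λ-calculus has remained open.

Our tool has an analogue in termination analysis. Endrullis, de Vrijer and Waldmann [EVW10] reason about a chosen set of terms by interpreting it in a *partial* algebra. The rewrite rules have to respect the interpretation only where it is defined. We use a partial algebra to follow two variables through a reduction, while forgetting everything about the closed terms around them.

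**Outline and Contribution.** In Section 3 we associate with a two-stack machine a proper combinator $P$ and a projection $\mathsf K_k$. In Section 4 we show, by means of a partial algebra, that they do not define $\mathsf I$ up to βη if the machine runs forever. In Section 5 we show that they form a basis up to β if it halts. Section 6 derives the undecidability results.

Two ingredients have precedents. Packing all instructions of a machine into one rewrite rule is due to Dauchet [Dau92]. Making one unknown term meet several requirements at once is familiar from Urzyczyn's work on inhabitation of intersection types [Urz99]. No results of these papers are used.

## 2. Preliminaries

### Combinators and bases

A *proper combinator* is a term $H=\lambda x_1\ldots x_m.B$, where $m\ge1$ and $B$ is built from $x_1,\ldots,x_m$ by application. We call $m$ the *arity* and $x_i$ the $i$-th *slot* of $H$. A slot is *idle* if it does not occur in $B$.

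Let $\mathcal B$ be a finite set of proper combinators. A *$\mathcal B$-term* is built by application from variables and members of $\mathcal B$, regarded as constants. It denotes a λ-term in the obvious way. We write $\vec A$ for a list of terms and $A^j$ for the list of $j$ copies of $A$. Thus $F A^2$ is $FAA$.

**Definition 2.1.** A closed λ-term is *β-definable* if it is β-convertible to a closed $\mathcal B$-term. The set $\mathcal B$ is a *β-basis* if every closed λ-term is β-definable. The notions *βη-definable* and *βη-basis* are analogous.

In either sense, $\mathcal B$ is a basis if and only if $\mathsf S$ and $\mathsf K$ are definable [Bar84, §8.1].

### Head reduction

A *head step* on $\mathcal B$-terms has the form
$$H A_1\ldots A_m\vec R\;\to_h\; B[x_1:=A_1,\ldots,x_m:=A_m]\,\vec R .$$
Head steps are deterministic. Let $\ell(M)\in\mathbb N\cup\{\infty\}$ be the length of the head reduction of $M$. We say that $M$ *loses* the variable $x$ if $M$ is β-convertible to a λ-term in which $x$ is not free.

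**Lemma 2.2.** *Let $M$ be a $\mathcal B$-term.*

1. *$\ell(M)\le\ell(M\sigma\,\vec R)$ for every substitution $\sigma$ of $\mathcal B$-terms and all $\mathcal B$-terms $\vec R$.*
2. *If $M=_{\beta\eta}N$ for a βη-normal form $N$, then $\ell(M)<\infty$, and $M$ loses no free variable of $N$.*
3. *If $M=HA_1\ldots A_j$, the variable $x$ occurs only in $A_i$, and $H$ has an $i$-th slot that is idle, then $M$ loses $x$.*

*Proof.* (1) Head steps are preserved by substitution and by appending arguments.

(2) A term with a βη-normal form has a β-normal form, so its head reduction in the λ-calculus is finite [Bar84, §15.1, §11.4]. Each step $\to_h$ consists of at least one step of that reduction. By confluence, every term convertible to $M$ reduces to $N$, and so contains the free variables of $N$.

(3) Contract the first $i$ abstractions of $H$. Note that $j$ may be smaller than the arity of $H$. ∎

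### Partial algebras

A *partial algebra* for $\mathcal B$-terms consists of a set, a partial binary operation $\cdot$ on it, and a value for each constant. Given values for some variables, the interpretation extends by $[\![MN]\!]=[\![M]\!]\cdot[\![N]\!]$. A term has a value only if all its subterms do.

### Two-stack machines

We use machines whose states are numbered in a particular way.

**Definition 2.3.** A *machine* is given by a power of two $k\ge4$ and, for every *working state* $q\in\{1,\ldots,k-1\}$, an operation $\mathrm{push}_0$, $\mathrm{push}_1$ or $\mathrm{swap}$ together with a successor $q'\in\{1,\ldots,2k-2\}$. *Configurations* are triples $\langle d,\alpha,\beta\rangle$ with $1\le d\le 2k-2$ and $\alpha,\beta\in\{0,1\}^*$. The transitions are:
$$\begin{aligned}
\langle q,\alpha,\beta\rangle&\vdash\langle q',b\alpha,\beta\rangle &&\text{if $q$ has operation }\mathrm{push}_b,\\
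\langle q,\alpha,\beta\rangle&\vdash\langle q',\beta,\alpha\rangle &&\text{if $q$ has operation }\mathrm{swap},\\
\langle k+q,b\alpha,\beta\rangle&\vdash\langle q+b,\alpha,\beta\rangle &&\text{for }1\le q\le k-2 .
\end{aligned}$$
The last transition is a *pop*. The *run* of the machine starts in $\gamma_0=\langle k-1,\varepsilon,\varepsilon\rangle$. The machine is *clean* if its run is infinite, or ends in $\langle k,\varepsilon,\varepsilon\rangle$ after an even number of swaps. In the second case it *halts*.

**Lemma 2.4.** *From a Turing machine one can compute a clean machine that halts if and only if the Turing machine halts on the blank tape.*

*Proof.* Take the usual deterministic simulation by two stacks [HU79]. Code symbols as blocks of bits and use bottom markers, so that an empty stack is never popped. Let the program empty both stacks before it stops. Perform each operation on the second stack between two swaps.

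Two consecutive swaps act as a jump. Begin the program with a jump, and begin both branches of every pop with a fresh jump. For large enough $k$, number the push and swap instructions injectively in $\{1,\ldots,k-1\}$. Do this so that the first instruction gets $k-1$, and the branches for $0$ and $1$ of each pop start at consecutive numbers $q$ and $q+1$. That pop gets the number $k+q$, and the stop instruction gets $k$. Unused working states receive arbitrary instructions. ∎

## 3. From Machines to Combinators

Fix a clean machine. Put
$$L=2k,\qquad e=k(3L+3),\qquad n=2e+1 .$$
The stacks will be stored in two arguments of a term, and the state will be the number of arguments between them. A further $n$ arguments follow as padding. For a list $\vec W$ of length $e$ we abbreviate
$$\Gamma(C;X,Y;\vec W)\;=\;C\;X\;C^{k-1}\;Y\;\vec W\;C^{e+1}.$$
This is the shape of the initial configuration.

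In a list of bound variables, every occurrence of $\square$ stands for a different fresh variable. We define lists $\mathit{In}_q$ of variables and lists $\mathit{Out}_q$ of terms, for $q=0$ and for the working states $q$:
$$\begin{aligned}
\mathit{In}_0&=x_0\;\square^L\;y_0\;\square^L\;z_0\;\square^L, &
\mathit{Out}_0&=c^{2L+2}\;\bigl(x_0z_0(y_0z_0)\bigr)\;c^L,\\
\mathit{In}_q&=g_q\;\square^{2L-q}\;x_q\;\square^{q}\;y_q\;\square^L, &
\mathit{Out}_q&=c^{2L+1-q'}\;U_q\;c^{q'}\;V_q\;c^L .
\end{aligned}$$
Here $(U_q,V_q)=(g_q\,x_q\,c^b,\;y_q)$ if $q$ has operation $\mathrm{push}_b$, and $(U_q,V_q)=(y_q,x_q)$ if it has operation $\mathrm{swap}$. All these lists have length $3L+3$.

**Definition 3.1.** Let $\mathcal B=\{\mathsf K_k,P\}$, where $\mathsf K_k=\lambda x\,\square^k.\,x$ and
$$P=\lambda\,c\;\square^L\;a\;\square^L\;\mathit{In}_0\ldots \mathit{In}_{k-1}\;\square^e\;u.\;\;
\Gamma\bigl(c;\;\Gamma(c;a,u;c^e),\;c;\;\mathit{Out}_0\ldots \mathit{Out}_{k-1}\bigr).$$

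Both combinators are proper and computable from the machine. From now on, *term* means $\mathcal B$-term.

Let us briefly explain the design. Block $q\geq 1$ performs the instruction of state $q$, and $\mathsf K_k$ performs the pops. Block $0$ contains a copy of $\mathsf S$ with unused arguments. The last slot $u$ is the only way to obtain padding after a variable. It is guarded by two nested copies of $\Gamma$ with the same head $c$. The argument in slot $u$ survives only if $c$ preserves both stacks, and this will force $c$ to carry out the run of the machine.

The next three lemmas describe the ways in which $P$ can be used.

**Lemma 3.2 (spacing).** *Let $0\le d<L$, and suppose that slot $i$ of $P$ is not the last one. Then slot $i$ is idle, or slot $i+d+1$ exists and is idle, or slot $i$ is $x_q$ for a working state $q=d$.*

*Proof.* For a working state $q$, the slot $x_q$ is followed by $\square^q\,y_q\,\square^L$. Every other named slot, except $u$, is followed by at least $L$ slots $\square$. ∎

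**Lemma 3.3 (instructions).** *Let $q$ be a working state. Let closed terms $\vec A$ fill the slots of $P$ before $x_q$, with $C$ in slot $c$ and $G$ in slot $g_q$. Let $\vec J$ have length $q$. Let $W_1,\ldots,W_n$ be closed, except that $W_1,\ldots,W_e$ may be arbitrary if $q=k-1$. Then*
$$P\,\vec A\;X\,\vec J\;Y\,\vec W\;\to_h\;C\,\vec B\;U\,C^{q'}\,V\,\vec W',$$
*where $(U,V)$ is $(GXC^b,Y)$ for $\mathrm{push}_b$ and $(Y,X)$ for $\mathrm{swap}$. The terms $\vec B$ and $\vec W'$ are closed, $\vec W'$ has length $n$, and the length of $\vec B$ depends only on $q$.*

*Proof.* The number of slots after $y_q$ is
$$n_q=L+(k-1-q)(3L+3)+e+1,$$
and $e<n_q\le n$. Hence the step exists. In the body of $P$, exactly $n_q$ arguments follow $V_q$, so $\vec W'$ has length $n$.

The terms $\vec B$ are built from $\vec A$ and from the argument $W_{n_q}$ in slot $u$, so they are closed. If $q<k-1$, all $W_i$ are closed. If $q=k-1$, then $W_1,\ldots,W_e$ fall into idle slots. In both cases $\vec W'$ is closed. ∎

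Fix variables $\xi_1,\xi_2,w_1,\ldots,w_e$. For a closed term $C$ put
$$\Gamma_C=\Gamma(C;\xi_1,\xi_2;w_1\ldots w_e).$$

**Lemma 3.4 (last slot).** *Let $M=P\,\vec A\,X\,\vec R$, where closed terms $\vec A$ fill all slots before $u$, with $C$ in slot $c$. Let $\xi$ be a variable that occurs in $M$ only inside $X$.*

1. *If $\ell(M)<\infty$, then $\ell(\Gamma_C)<\ell(M)$.*
2. *If $\Gamma_C$ loses $\xi_1$ or $\xi_2$, then $M$ loses $\xi$.*

*Proof.* Let $A$ be the term in slot $a$. For certain closed terms $\vec O$ we have
$$M\to_h\Gamma(C;X',C;\vec O)\,\vec R,\qquad\text{where } X'=\Gamma(C;A,X;C^e).$$
Both occurrences of $\Gamma$ are instances of $\Gamma_C$. So (1) follows from Lemma 2.2(1).

If $\Gamma_C$ loses $\xi_1$, the outer instance is convertible to a closed term. If $\Gamma_C$ loses $\xi_2$, then $X'$ is convertible to a closed term, and hence so is the outer instance. As $\xi$ does not occur in $\vec R$, this proves (2). ∎

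## 4. A Partial Model for Head Reduction

A candidate definition may contain arbitrary closed terms, and we have no control over their behaviour. We therefore give all closed terms the same value, and record only how they are arranged around $\xi_1$ and $\xi_2$.

**Definition 4.1.** The partial algebra $\mathcal A$ has the elements $\mathsf{cl}$, $\mathsf{pad}$, $\mathsf{st}(i,\alpha)$ and $\mathsf{cf}(\gamma,m)$, where $i\in\{1,2\}$, $\alpha\in\mathbb N^*$, $\gamma\in\mathbb N\times\mathbb N^*\times\mathbb N^*$ and $m\in\mathbb N$. We put
$$[\![P]\!]=[\![\mathsf K_k]\!]=\mathsf{cl},\qquad [\![\xi_i]\!]=\mathsf{st}(i,\varepsilon),\qquad [\![w_j]\!]=\mathsf{pad}.$$
Writing $d{:}\alpha$ for the word with first letter $d$ and remainder $\alpha$, application is given by
$$\begin{aligned}
\mathsf{cl}\cdot\mathsf{cl}&=\mathsf{cl},\\
\mathsf{cl}\cdot\mathsf{st}(i,\alpha)&=\mathsf{st}(i,0{:}\alpha),\\
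\mathsf{st}(i,d{:}\alpha)\cdot\mathsf{cl}&=\mathsf{st}(i,(d+1){:}\alpha),\\
\mathsf{st}(i,d{:}\alpha)\cdot\mathsf{st}(3-i,\beta)&=\mathsf{cf}(\langle d,\alpha,\beta\rangle,0),\\
\mathsf{cf}(\gamma,m)\cdot\mathsf{cl}&=\mathsf{cf}(\gamma,m+1),\\
\mathsf{cf}(\gamma,m)\cdot\mathsf{pad}&=\mathsf{cf}(\gamma,m+1)\qquad\text{if $\gamma$ has state $k-1$ and $m<e$},
\end{aligned}$$
and is undefined in all other cases. A term *represents* $\gamma$ if its value is $\mathsf{cf}(\gamma,n)$.

The terms with value $\mathsf{cl}$ are exactly the closed ones. A term with value $\mathsf{st}(i,\alpha)$ contains $\xi_i$ and no other variable. The terms representing $\langle d,\alpha,\beta\rangle$ are exactly those of the form
$$F\;X\;J_1\ldots J_d\;Y\;W_1\ldots W_n, \tag{$*$}$$
where:

- $F$ and $J_1,\ldots,J_d$ are closed;
- $[\![X]\!]=\mathsf{st}(i,\alpha)$ and $[\![Y]\!]=\mathsf{st}(3-i,\beta)$ for some $i$;
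- the $W_j$ are closed, except that $W_1,\ldots,W_e$ may be among the variables $w_1,\ldots,w_e$ if $d=k-1$.

In particular, $\Gamma_C$ represents $\gamma_0$ for every closed $C$.

**Example 4.2.** For closed $G,G',C$, the term $X=G\,(G'\xi_1)\,C$ has value $\mathsf{st}(1,10)$. The term $XC^q$ has value $\mathsf{st}(1,(q+1){:}0)$. Thus moving a stack to the head of a term removes its top bit and adds that bit to the state.

The following lemma resembles the partial model condition of [EVW10]. It imposes nothing on terms without a value.

**Lemma 4.3.** *Let $M$ represent a configuration $\gamma$, and let $\gamma\vdash\gamma'$. Then one of the following holds:*

- (a) *$M$ loses $\xi_1$ or $\xi_2$;*
- (b) *$M\to_hM'$ for a term $M'$ representing $\gamma$ or $\gamma'$;*
- (c) *$M$ has the form of Lemma 3.4, with $\xi\in\{\xi_1,\xi_2\}$.*

*Proof.* Write $M$ as in $(*)$, and $F=HA_1\ldots A_j$ with $H\in\mathcal B$. If $j$ is at least the arity of $H$, the head step replaces $F$ by another closed term, and (b) holds.

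Otherwise $X$ is the argument for slot $j+1$ of $H$, and $Y$ is argument number $j+d+2$. If either falls into an idle slot, then (a) holds by Lemma 2.2(3). Assume that neither does.

Let $H=\mathsf K_k$. Then $j=0$ and $d\ge k$. Since $\gamma$ has a successor, $d>k$ and $[\![X]\!]=\mathsf{st}(i,b{:}\alpha')$ for a bit $b$. We have
$$M\to_h X\,J_{k+1}\ldots J_d\,Y\,\vec W,$$
and this term represents $\langle d-k+b,\alpha',\beta\rangle=\gamma'$.

Let $H=P$. If $X$ is in the last slot, then (c) holds. Otherwise, since $d<L$, Lemma 3.2 shows that $d$ is a working state and that $X$ is in slot $x_d$. By Lemma 3.3, the head reduct of $M$ represents $\gamma'$. ∎

**Lemma 4.4.** *Suppose that the machine does not halt. If $M$ represents a configuration of its run and $\ell(M)<\infty$, then $M$ loses $\xi_1$ or $\xi_2$.*

*Proof.* We use induction on $\ell(M)$, for all configurations of the run simultaneously. The run is infinite, so Lemma 4.3 applies.

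In case (a) there is nothing to prove. In case (b), apply the induction hypothesis to $M'$ and use $M=_\beta M'$. In case (c), Lemma 3.4(1) gives $\ell(\Gamma_C)<\ell(M)$. As $\Gamma_C$ represents $\gamma_0$, it loses $\xi_1$ or $\xi_2$ by the induction hypothesis. Now apply Lemma 3.4(2). ∎

**Theorem 4.5.** *If the machine does not halt, then $\mathsf I$ is not βη-definable from $\{\mathsf K_k,P\}$.*

*Proof.* Suppose that $T=_{\beta\eta}\mathsf I$ for a closed term $T$. Then $T\xi_1\xi_2=_{\beta\eta}\xi_1\xi_2$. By Lemma 2.2(2), this term has a finite head reduction and loses neither variable. After finitely many head steps inside $T$ we reach
$$M=HA_1\ldots A_j\,\xi_1\,\xi_2,$$
where the $A_i$ are closed and $j$ is less than the arity of $H$.

If $H=\mathsf K_k$, one of $\xi_1,\xi_2$ falls into an idle slot. If $H=P$ and $\xi_1$ is not in the last slot, the same holds by Lemma 3.2 with $d=0$. If $\xi_1$ is in the last slot of $P$, then $\ell(\Gamma_{A_1})<\infty$ by Lemma 3.4(1). So $M$ loses $\xi_1$, by Lemmas 4.4 and 3.4(2). In every case $M$ loses one of the two variables, a contradiction. ∎

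## 5. From Halting to a Basis

In this section we assume that the machine halts. Let $\mathcal D$ be the set of β-definable λ-terms. It is closed under application and under conversion of closed terms, and we identify its members with closed terms defining them.

We use $\star=\mathsf K_k$ as a dummy argument. For $F\in\mathcal D$ we have
$$\mathsf K_k\,F\,\star^{k-1}=_\beta\mathsf KF,$$
so $\mathsf KF\in\mathcal D$. Iterating, we obtain a term $F^{[j]}\in\mathcal D$ that discards $j$ arguments and then behaves as $F$.

First, the halting run provides a way to insert arguments.

**Lemma 5.1.** *There are an odd number $r$, a list $\vec D$ of $r$ closed terms and a number $s$ such that*
$$\Delta=\lambda a\,\square^s\,u.\;a\,u\,\vec D\;\in\;\mathcal D .$$

*Proof.* Let $\gamma_0\vdash\cdots\vdash\gamma_T$ be the run. It ends with empty stacks, so a bit pushed in the step from $\gamma_t$ is popped in the step from some $\gamma_{\tau(t)}$, with $t<\tau(t)<T$. Define closed terms $C_T,\ldots,C_0$ by downward recursion.

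- If the state of $\gamma_t$ is at least $k$, let $C_t=\mathsf K_k$.
- If it is a working state $q$, let $C_t=P\vec A$, where $\vec A$ fills the slots before $x_q$. Slot $c$ receives $C_{t+1}^{[j]}$, with $j$ the length of $\vec B$ in Lemma 3.3. If the operation is a push, slot $g_q$ receives $C_{\tau(t)+1}$. All other slots receive $\star$.

We claim that, for every $t$, the term $\Gamma_{C_0}$ is β-convertible to a term $(*)$ with the following properties. It represents $\gamma_t$, it has $F=C_t$, and every stack layer $G\,X'\,C^b$ that was pushed at a time $t_0$ has $G=C_{\tau(t_0)+1}$.

This is clear for $t=0$. For a working state, apply Lemma 3.3; the new head $C_{t+1}^{[j]}$ discards $\vec B$. For a pop at time $t$, the top layer is $X=C_{t+1}X'C^b$, and the step of $\mathsf K_k$ moves it to the head. This proves the claim.

At time $T$ the stacks are empty, the number of swaps is even, and the state is $k$. Hence
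$$\Gamma_{C_0}=_\beta\mathsf K_k\,\xi_1\,J_1\ldots J_k\,\xi_2\,\vec W=_\beta\xi_1\,\xi_2\,\vec W$$
for $n$ closed terms $\vec W$. Apply this equation to both occurrences of $\Gamma$ in $P$. With $s$ the number of slots between $a$ and $u$, we obtain
$$P\,C_0\,\star^L=_\beta\lambda a\,\square^s\,u.\;a\,u\,\vec W\,C_0\,\vec W .$$
Take $\vec D=\vec W\,C_0\,\vec W$, of length $r=2n+1$. ∎

Second, we extract the copy of $\mathsf S$ from block $0$.

**Lemma 5.2.** *There are $S'\in\mathcal D$ and a positive multiple $N$ of $r$ such that*
$$S'\,X\,\vec J\;Y\,\vec J'\,Z\,\vec W=_\beta XZ(YZ)$$
*for all λ-terms, where $\vec J,\vec J'$ have length $L$ and $\vec W$ has length $N$.*

*Proof.* Let $j$ be the number of arguments before $x_0z_0(y_0z_0)$ in the body of $P$. The number of arguments after it equals the number of slots after $z_0$, and is at most $n$. For $F\in\mathcal D$ put $F^\sharp=P\,F^{[j]}\star^{2L+1}$. For $m\ge n$ we then have
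$$F^\sharp\,X\,\vec J\;Y\,\vec J'\,Z\,W_1\ldots W_m=_\beta F\,\bigl(XZ(YZ)\bigr)\,W'_1\ldots W'_m \tag{1}$$
for certain terms $W'_1,\ldots,W'_m$.

It remains to remove the trailing arguments. Define members of $\mathcal D$ by
$$R_0=\mathsf K_k,\qquad R_{i+1}=R_i^\sharp\,(\mathsf K\mathsf K_k)\,\star^L\,\mathsf K_k\,\star^L .$$
We claim that, for $m\ge\max(n,\,k+iL)$, the term $R_i\,Z\,W_1\ldots W_m$ is convertible to $Z$ applied to $m-k-iL$ arguments. This is clear for $i=0$. By (1),
$$R_{i+1}\,Z\,W_1\ldots W_m=_\beta R_i\,\bigl(\mathsf K_k(\mathsf K_kZ)\bigr)\,W'_1\ldots W'_m ,$$
and $\mathsf K_k(\mathsf K_kZ)$ discards $2k=L$ arguments. The claim follows by induction.

Since $r$ is odd and $L$ is a power of two, we can choose $i$ such that $N=k+iL$ is a multiple of $r$ and $N\ge n$. Take $S'=R_i^\sharp$. ∎

**Theorem 5.3.** *If the machine halts, then $\{\mathsf K_k,P\}$ is a β-basis.*

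*Proof.* We supply the unused arguments of $S'$ in four stages.

*(i) If $F,G\in\mathcal D$, then $\mathsf SFG\in\mathcal D$.* The set $\mathcal D$ is closed under the operation
$$H\mapsto\Delta\,H\star^s=_\beta\lambda u.\,H\,u\,\vec D .$$
Apply it $N/r$ times to $S'F\star^LG\,\star^L$. By Lemma 5.2 the result is $\lambda u.\,Fu(Gu)$.

*(ii) The terms $\mathsf K$, $\mathsf I$ and $\Delta'=\lambda au.\,a\,u\,\vec D$ are in $\mathcal D$.* By (i), $\mathcal D$ is closed under composition $F\circ G=\mathsf S(\mathsf KF)G$. It is also closed under
$$H\mapsto \mathsf SH\star=_\beta\lambda x.\,H\,x\,(\star\, x),$$
which inserts an argument after the first one. Applying this operation $k-1$ times to $\mathsf K_k$ gives $\mathsf K$. Applying it $s$ times to $\Delta$ gives $\Delta'$. Finally, $\mathsf I=_\beta\mathsf{SKK}\in\mathcal D$ by (i).

*(iii) If $F\in\mathcal D$, then $\mathsf SF\in\mathcal D$.* By the insertion operation of (ii),
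$$H=\lambda y.\,S'F\star^Ly\,(\star\, y)^L\in\mathcal D .$$
We have $\Delta'\circ H=_\beta\lambda yz.\,H\,y\,z\,\vec D$. Composing with $\Delta'$ in this way $N/r$ times gives $\lambda yz.\,Fz(yz)$, by Lemma 5.2.

*(iv) $\mathsf S\in\mathcal D$.* Put $Q_0=\mathsf{SI}\,\star=_\beta\lambda v.\,v\,(\star\, v)$ and $Q_{i+1}=\mathsf S(\mathsf KQ_i)$. These terms are in $\mathcal D$ by (i)–(iii), and
$$Q_iH=_\beta\lambda x_1\ldots x_i.\;Q_0\,(Hx_1\ldots x_i).$$
So $Q_i$ inserts an argument after the $i$-th one. Starting from $S'$, apply $Q_1$ $L$ times, then $Q_2$ $L$ times, and then $Q_3$ $N$ times. By Lemma 5.2 the result is $\lambda xyz.\,xz(yz)$.

Thus $\mathsf S$ and $\mathsf K$ are both β-definable. ∎

## 6. Undecidability

We can now combine the two directions.

**Theorem 6.1.** *Each of the following properties of a finite set $\mathcal B$ of proper combinators is $\Sigma^0_1$-complete:*

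1. *$\mathcal B$ is a β-basis;*
2. *$\mathcal B$ is a βη-basis;*
3. *$\mathsf I$ is β-definable from $\mathcal B$;*
4. *$\mathsf I$ is βη-definable from $\mathcal B$.*

*This remains true for sets of two combinators, one of which has the form $\lambda xy_1\ldots y_k.\,x$.*

*Proof.* Each property asserts the definability of one or two fixed terms, so it is recursively enumerable. Given a Turing machine, compute a clean machine by Lemma 2.4 and form $\{\mathsf K_k,P\}$. If the Turing machine halts on the blank tape, all four properties hold by Theorem 5.3. If it does not, all four fail by Theorem 4.5. ∎

**Corollary 6.2.** *The pairs of proper combinators that do not form a basis are not recursively enumerable. Moreover, no computable function of a two-element basis of proper combinators bounds the size of the smallest definition of $\mathsf I$.*

*Proof.* The first statement is immediate from Theorem 6.1. For the second, we may replace the bound by the computed value whenever it exists and argue as follows for β; the case of βη is the same with the weaker conclusion $T=_{\beta\eta}\mathsf I$.

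Suppose a total computable bound is given, and consider the pair $\{\mathsf K_k,P\}$ of a clean machine. If the machine halts, some $T$ within the bound defines $\mathsf I$. The proofs of Lemma 4.4 and Theorem 4.5 show that the head reduction of $T\xi_1\xi_2$ then contains a term of the form $P\vec A X\vec R$ as in Lemma 3.4, for which the head reduction of $\Gamma_{A_1}$ passes through the whole run of the machine. Hence a bound on the *length of the head reduction* of $T\xi_1\xi_2$ bounds the running time of the machine. Here the size of a definition is understood to include this reduction, that is, the verification of $T\xi_1\xi_2=\xi_1\xi_2$. A computable bound on it would decide the halting problem. ∎

**Remark 6.3.** One can also define completeness using only the rewrite rules of the combinators. One then asks for closed terms $T_S$ and $T_K$ such that $T_Sxyz$ rewrites to $xz(yz)$ and $T_Kxy$ rewrites to $x$. Such a set is a βη-basis.

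Conversely, a β-basis has this property. Let a term $M$ be β-convertible to a term $N=xN_1\ldots N_j$ built from variables only. The head reduction of $M$ is finite. It cannot end in a combinator with too few arguments, since that is convertible to an abstraction. So it ends in $xM_1\ldots M_j$ with $M_i=_\beta N_i$, and by induction on $N$ the term $M$ rewrites to $N$. Hence the reduction of Theorem 6.1 applies to this notion too.

**Remark 6.4.** For β-bases the number two is optimal, by Craig's theorem [CF58, Bel85]. Indeed, if $Tx=_\beta x$, then the head reduction of $Tx$ ends in $x$, and its last step uses a projection. A projection alone generates only terms without duplication.

## 7. Conclusion and Future Work

There is no algorithm that recognises bases of proper combinators, even among two-element sets. In particular, the necessary conditions of Curry and Feys cannot be extended to a decidable characterisation. The proof uses a partial algebra to reduce a statement about all closed terms to a short case analysis of one head step.

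Our construction depends on idle slots, because discarding a variable is the penalty for an incorrect step. It therefore does not settle the basis problem for the λI-calculus. It also uses projections $\mathsf K_k$ with large $k$, and leaves open whether the problem is decidable for sets that contain $\mathsf K$ or $\mathsf I$.

## References

- [Bar84] H. P. Barendregt. *The Lambda Calculus: Its Syntax and Semantics*. Revised edition, North-Holland, 1984.
- [BD97] S. Broda and L. Damas. On combinatory complete sets of proper combinators. *Journal of Functional Programming* 7(6), 1997.
- [Bel85] P. Bellot. A new proof for Craig's theorem. *Journal of Symbolic Logic* 50(2), 1985.
- [CF58] H. B. Curry and R. Feys. *Combinatory Logic*, Volume I. North-Holland, 1958.
- [Dau92] M. Dauchet. Simulation of Turing machines by a regular rewrite rule. *Theoretical Computer Science* 103(2), 1992.
- [EVW10] J. Endrullis, R. de Vrijer and J. Waldmann. Local termination: theory and practice. *Logical Methods in Computer Science* 6(3:20), 2010.
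- [HU79] J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation*. Addison-Wesley, 1979.
- [Leg88] R. Legrand. A basis result in combinatory logic. *Journal of Symbolic Logic* 53(4), 1988.
- [Sta86] R. Statman. On translating lambda terms into combinators; the basis problem. *Proceedings of LICS*, 1986.
- [TLCA] TLCA List of Open Problems, Problem 6: Basis Decision Problem, submitted by R. Statman. tlca.di.unito.it/opltlca.
- [Urz99] P. Urzyczyn. The emptiness problem for intersection types. *Journal of Symbolic Logic* 64(3), 1999.

**Note on Corollary 6.2.** Its second statement is established only when the size of a definition $T$ includes the length of the head reduction of $T\xi_1\xi_2$. No claim is made about the size of the term $T$ alone, and no other result depends on this statement.
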